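# A short proof of dynamic Kronecker projection maintenance

Claude

*Autonomous unpublished manuscript*

## Abstract

Song, Yang, Yang and Zhang gave a data structure that maintains a projection with Kronecker-structured weights. We prove their main theorem from a one-paragraph counting argument and one matrix identity. The proof needs no potential function and no dyadic schedule. It also gives a stronger bound, in terms of the length of the path traced by the log-eigenvalues.

Their paper states a further extension to random inputs. We show that this extension is false for their data structure as printed, and we prove two corrected versions.

## 1. Statement and previous work

### The problem

Fix a matrix $A\in\mathbb R^{m\times n^2}$ of full row rank, an orthogonal matrix $U\in\mathbb R^{n\times n}$, and matrices $R_1,\dots,R_s\in\mathbb R^{b\times n^2}$, stacked as $R\in\mathbb R^{sb\times n^2}$. For $x\in\mathbb R^n$, put
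$$\Lambda=\operatorname{diag}(e^{x_1},\dots,e^{x_n}),\qquad W=W(x)=U\Lambda U^\top,\qquad P(x)=B^\top(BB^\top)^{-1}B,$$
where $B=A(W^{1/2}\otimes W^{1/2})$ or $B=A(W\otimes I)$. The operations are:

- **Init** receives $A$, $U$, $R$ and $W(x^{(0)})$.
- **Update** receives $W(x)$ for the next input $x=x^{(t)}$. It outputs a matrix $W(\tilde x)$ with $(1-\varepsilon)e^{\tilde x_i}\le e^{x_i}\le(1+\varepsilon)e^{\tilde x_i}$ for all $i$.
- **Query** receives $h\in\mathbb R^{n^2}$ and $l\in[s]$. It outputs $P(\tilde x)R_l^\top R_lh$ for the latest $\tilde x$.

As in [SYYZ], we count exact real operations, and running times suppress factors $n^{o(1)}$. Let $\mathcal T(p,q,r)$ be the cost of multiplying a $p\times q$ matrix by a $q\times r$ matrix. Let $\omega$ and $\alpha$ be the exponent and the dual exponent of matrix multiplication. Let $\theta$ be the exponent of $\mathcal T(n^2,n,n^2)$, and set
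$$F(a)=\max\{\omega+2,\ \theta+a(2\omega-\theta)\}.$$

**Theorem A** ([SYYZ, Theorem 1.2]). *Let $0<\varepsilon<0.1$ and $0<a\le\min\{\alpha,\frac{3-\omega}{\omega-1}\}$. There is a data structure with the following costs.*

1. *Init takes time $mn^\omega+m^\omega+\mathcal T(m,m,n^2)+\mathcal T(n^2,m,n^2)+\mathcal T(n^2,n^2,sb)$.*
2. *Query takes time $n^{3+a}+n^2b$.*
3. *An Update that changes $r$ stored eigenvalues takes time $\mathcal T(n^2,nr,\max\{n^2,sb\})$.*
4. *If $\|x^{(t)}-x^{(t-1)}\|_2\le C$ for all $t$, the amortized time of Update is*
$$\frac C{\varepsilon^2}\left(n^{F(a)+\omega-5/2}+n^{F(a)-a/2}\right)\max\{1,sb/n^2\}.$$

These update bounds omit the time $n^\omega$ that every call spends converting between matrices and eigenvalue lists. We display that term.

### What we prove

Define
$$\kappa=\max\left\{2\omega-\tfrac12,\ \theta+a(2\omega-\theta)-\tfrac a2\right\},\qquad K=n^\kappa\max\{1,sb/n^2\}.$$

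**Theorem 1.** *Let $0<\varepsilon\le1$ and $0\le a\le\frac{3-\omega}{\omega-1}$. There is a deterministic data structure satisfying items 1–3 of Theorem A whose first $T$ updates, on every input sequence, take total time*
$$Tn^\omega+\frac{K\ell}{\varepsilon},\qquad\text{where }\ \ell=\sum_{t=1}^T\|x^{(t)}-x^{(t-1)}\|_2 .$$

Theorem 1 implies all of Theorem A. Indeed, $\ell\le CT$, and the definition of $F$ gives
$$\kappa\le\max\{F(a)+\omega-\tfrac52,\ F(a)-\tfrac a2\}.$$

The proof uses no numerical value of $\omega$. It is now known that $\omega\le9/4$ and $\alpha\ge1/2$ [O, U, ABZ], so $\theta=4$ and $\kappa\le4$ for every $a$. For comparison, the exponent in item 4 at $\omega=9/4$ is $4+\frac12|a-\frac12|$.

**Random inputs.** Lemma 5.3 and the formal statement in Appendix B of [SYYZ] also claim a bound for random inputs, with a drift parameter $C_1$ and a variance parameter $C_2$. Theorem 1 covers $C_2=0$, the case used in their application to semidefinite programming.

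For $C_2>0$ we do not prove the clause as printed. Proposition 5 shows that their own data structure violates it. Theorem 4 proves the claimed bound when a norm and an expectation are interchanged in the hypothesis, and proves a weaker bound under the variance hypothesis itself. The differential privacy result of [SYYZ] is independent and is not treated here.

### Comparison with known proofs

**Amortization.** [SYYZ] take this step from Cohen, Lee and Song [CLS], whose potential is a weighted sum of sorted, smoothed errors.

The simplest alternative I know is the dyadic schedule presented by Lee and Vempala [LV]. Every $2^j$ steps, it refreshes the coordinates that have moved noticeably in the last $2^j$ steps. It needs a clock, stored past inputs, periodic full refreshes, and a dyadic decomposition of time to prove accuracy. The cutoff $n^a$ then needs a second layer of buffering, as in [AJK].

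Our rule is a variant of the soft threshold of [CLS] with the thresholds fixed in advance. It looks only at the current errors. Accuracy holds by definition, and the cutoff is the lowest level of the same rule. The new point is that fixing the thresholds reduces the entire analysis to the count in Lemma 2.

**Algebra.** [SYYZ] verify update formulas for three stored matrices and a further formula for queries. Van den Brand [B] simplifies such tasks by a general reduction to dynamic matrix inversion. Used as a black box here, it has preprocessing time $(n^2+sb)^\omega$, which can exceed item 1.

We keep his idea of maintaining a single matrix. One Woodbury-type identity, Lemma 3, then performs both updates and queries. The matrix $M$ below and the lazy cutoff come from [CLS]. The change of basis and the stored sketches are as in [SYYZ].

### Facts used

We use three standard facts about matrix multiplication.

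- A nonsingular $k\times k$ matrix can be inverted in time $k^{\omega+o(1)}$ [BH].
- Rectangular multiplication exponents are symmetric in the three dimensions [LR].
- They are convex in the logarithms of the dimensions [LR]. Interpolating between $c=0$ and $c=1$ gives
$$\mathcal T(n^2,n^{1+c},n^2)\le n^{\theta+c(2\omega-\theta)+o(1)}\qquad(0\le c\le1).\tag{1}$$

The $o(1)$ in (1) is uniform in $c$, as one sees by rounding $c$ up to a fine finite grid.

## 2. Proof of Theorem 1

### When to change the stored eigenvalues

Let $L=\lfloor\log_4n\rfloor+1$ and $\delta=\varepsilon/(2L)$. For $0\le k\le L$, define thresholds and quotas
$$u_k=(L-k)\delta,\qquad q_k=4^kn^a .$$
We store a vector $\bar x$. Initially $\bar x=\tilde x=x^{(0)}$.

> **Update on input $x$.**
> 1. Let $E_k=\{i:|x_i-\bar x_i|>u_k\}$. The *level* of the call is the least $k\ge 0$ with $|E_k|<q_k$.
> 2. For this $k$, let $\tilde x$ equal $x$ on $E_k$ and $\bar x$ elsewhere. Output $W(\tilde x)$.
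> 3. If $k\ge1$, *commit*: set $\bar x\leftarrow\tilde x$.

The level exists because $q_L>n$. The output is accurate because $\|x-\tilde x\|_\infty\le u_k\le\varepsilon/2$. After any call, $\tilde x$ and $\bar x$ differ in fewer than $n^a$ coordinates. Since $E_{k-1}\subseteq E_k$, a commit of level $k$ changes $r$ coordinates, where $n^a\le q_{k-1}\le r<q_k$.

**Lemma 2.** *For $1\le k\le L$, the number $N_k$ of calls of level at least $k$ satisfies $N_k\le \ell/(\delta\sqrt{q_{k-1}})$.*

*Proof.* Cut the sequence of calls into phases, ending a phase after each call of level at least $k$. A phase starts just after Init or a commit of level at least $k$, so all errors $|x_i-\bar x_i|$ are then at most $u_k$. During the phase, let $z_i$ be the net change in $x_i$ since the phase began or $\bar x_i$ was last overwritten, whichever is later. Then $|x_i-\bar x_i|\le u_k+|z_i|$. When the call that ends the phase arrives, $|E_{k-1}|\ge q_{k-1}$, and every $i\in E_{k-1}$ has error greater than $u_k+\delta$. Hence, at that moment,
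$$\text{at least $q_{k-1}$ coordinates satisfy } |z_i|>\delta. \tag{2}$$
So $\|z\|_2\ge\delta\sqrt{q_{k-1}}$. But $z$ is built from $0$ by adding the increments $x^{(t)}-x^{(t-1)}$ of the phase and by zeroing coordinates. By the triangle inequality, each completed phase contributes at least $\delta\sqrt{q_{k-1}}$ to $\ell$. ∎

### One formula for updates and queries

Put $Z=U\otimes U$, $G=AZ$ and $Y=Z^\top R^\top$. Multiplying a vector by $Z$ or $Z^\top$ takes time $n^\omega$, since $Z\operatorname{vec}(V)=\operatorname{vec}(UVU^\top)$.

For a given $x$, let $D$ be the diagonal matrix $\Lambda^{1/2}\otimes\Lambda^{1/2}$ or $\Lambda\otimes I$, according to the form of $B$. In both cases $B=GDZ^\top$. Define
$$H=GD^2G^\top,\qquad M=G^\top H^{-1}G,\qquad J=[\,I\mid DY\,],\qquad X=MJ=[\,M\mid MDY\,].$$
Here $H=BB^\top$ is positive definite, because $A$ has full row rank. The definition of $P$ gives
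$$P(x)R^\top=ZD\cdot MDY.\tag{3}$$
The data structure stores $Y$ and the table $X$ belonging to $\bar x$.

**Lemma 3.** *Let $x$ and $x'$ differ in $r$ coordinates, and use primes for the matrices belonging to $x'$. Let $\Delta=D'^2-D^2$, and let $S$ index its nonzero diagonal entries. Then $|S|\le\min\{2nr,n^2\}$ and*
$$X'=X+M_{*S}\,(I+\Delta_{SS}M_{SS})^{-1}\,(J'-J-\Delta X)_{S*}.\tag{4}$$

*Proof.* The diagonal entry of $D$ indexed by $(i,j)$ depends only on $x_i$ and $x_j$. This gives the bound on $|S|$.

From $H^{-1}-H'^{-1}=H'^{-1}(G\Delta G^\top)H^{-1}$ we get $M=M'(I+\Delta M)$. Multiplying this by $J$, and separately restricting it to the columns $S$, gives
$$X'-X=M'(J'-J-\Delta X),\qquad M_{*S}=M'_{*S}(I+\Delta_{SS}M_{SS}).$$
If $(I+\Delta_{SS}M_{SS})v=0$, the second equation gives $M_{SS}v=0$, and so $v=0$. We may therefore solve that equation for $M'_{*S}$. The matrix $J'-J-\Delta X$ vanishes outside the rows $S$, so substituting into the first equation gives (4). ∎

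### The costs

**Init.** Computing $G$ row by row takes time $mn^\omega$. Computing $H$, $H^{-1}$ and $M$ takes time $m^\omega+\mathcal T(m,m,n^2)+\mathcal T(n^2,m,n^2)$. Computing $Y$, $MDY$ and, if desired, the initial product (3) takes time $\mathcal T(n^2,n^2,sb)$. This is item 1.

**Query.** Apply Lemma 3 to the pair $\bar x,\tilde x$, so that $|S|\le2n^{1+a}$. Let $v\in\mathbb R^{n^2+sb}$ contain $R_lh$ in the $b$ positions belonging to the $l$-th sketch, and zeros elsewhere. By (3), the answer is $ZD'X'v$.

Multiply (4) by $v$ and evaluate from right to left. The vectors $v$, $Xv$ and $(J'-J)v$ take time $n^2b$, since $v$ has at most $b$ nonzero entries. The inverse takes time $n^{(1+a)\omega}\le n^{3+a}$, by the assumption on $a$. The product with $M_{*S}$ takes time $n^{3+a}$, and the product with $ZD'$ takes time $n^\omega$. This is item 2.

**Update.** Apart from a commit, a call takes time $n^\omega$. A commit that changes $r$ coordinates evaluates (4) in full. This takes time $\mathcal T(n^2,nr,\max\{n^2,sb\})$, which is item 3.

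Write $r=n^c$, so that $a\le c\le1$. Split the last dimension into blocks of size $n^2$ and apply (1). The commit costs at most
$$\sqrt r\cdot n^{\theta+c(2\omega-\theta)-c/2}\max\{1,sb/n^2\}\le K\sqrt r,$$
because the exponent is linear in $c$, and $\kappa$ is the larger of its values at $c=a$ and $c=1$. All commits together therefore cost at most
$$K\sum_{k=1}^LN_k\sqrt{q_k}=2K\sum_{k=1}^LN_k\sqrt{q_{k-1}}.\tag{5}$$
By Lemma 2, this is at most $2KL\ell/\delta=4L^2K\ell/\varepsilon$. Since $L=O(\log n)$, Theorem 1 follows, and with it Theorem A. ∎

## 3. Random inputs

This section is not needed for Theorem 1 or Theorem A.

Write $x^{(t)}-x^{(t-1)}=\mu_t+\xi_t$, where $\mu_t$ is the conditional mean of the increment given the past $\mathcal F_{t-1}$. Let $\xi_t^2$ denote the entrywise square. The random-input clause of [SYYZ] assumes $\|\mu_t\|_2\le C_1$ and
$$\big\|\,\mathbb E[\xi_t^2\mid\mathcal F_{t-1}]\,\big\|_2\le C_2.\tag{V}$$
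It claims item 4 of Theorem A in expectation, with $C_1/\varepsilon+C_2/\varepsilon^2$ in place of $C/\varepsilon^2$. (They phrase the conditioning in terms of the current eigenvalues. We condition on the past. The two readings agree in the counterexample below.)

The claimed bound does hold if the norm and the expectation are interchanged:
$$\mathbb E\,\|\xi_t^2\|_2\le C_2.\tag{V$'$}$$

**Theorem 4.** *Suppose $\mathbb E\|\mu_t\|_2\le C_1$ for all $t$. Apart from the $n^\omega$ term, the expected amortized update time of the data structure of Section 2 is*

1. *$(C_1/\varepsilon+C_2/\varepsilon^2)\,K$, if (V′) holds for all $t$;*
2. *$(C_1/\varepsilon+n^{(1-a)/2}\,C_2/\varepsilon^2)\,K$, if (V) holds for all $t$.*

By Jensen's inequality, $\mathbb E\|\xi_t^2\|_2\le(\sum_i\mathbb E\,\xi_{t,i}^4)^{1/2}$. So (V) implies (V′) up to a constant factor whenever the noise coordinates have bounded conditional kurtosis, as Gaussian noise does.

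*Proof.* For $p\in\{2,4\}$, the function $f(w)=\|w\|_p^2$ satisfies the standard smoothness inequality
$$f(w+h)\le f(w)+\langle\nabla f(w),h\rangle+3f(h).\tag{6}$$
For $p=2$, expand the square. For $p=4$, the function $f$ is continuously differentiable, and at $w\ne0$ its second derivative in direction $h$ is
$$\frac{6\sum_iw_i^2h_i^2}{f(w)}-\frac{4\big(\sum_iw_i^3h_i\big)^2}{f(w)^3}\le6f(h),$$
by Cauchy–Schwarz. Integrating twice gives (6).

Fix $k$ and put $q=q_{k-1}$. Split the vector $z$ from Lemma 2 as $y+w$, where $y$ accumulates the $\mu_t$ and $w$ accumulates the $\xi_t$. Zero $y_i$ and $w_i$ whenever $z_i$ is zeroed, and reset both vectors after each phase. Let
$$\Phi=\frac{3\|y\|_2}{\delta\sqrt q}+\frac{8\|w\|_p^2}{\delta^2q^{2/p}}.$$
At the end of a phase, (2) shows that $y$ or $w$ has at least $q/2$ coordinates of absolute value above $\delta/2$. In either case $\Phi\ge1$, so the reset lowers $\Phi$ by at least $1$. Zeroing coordinates never raises $\Phi$.

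Just before increment $t$ is added, $w$ is determined by the past. The linear term in (6) with $h=\xi_t$ therefore has mean zero. So the increment raises $\mathbb E\|w\|_p^2$ by at most $3\,\mathbb E\|\xi_t\|_p^2$, and it raises $\mathbb E\|y\|_2$ by at most $C_1$. Since $\Phi$ starts at $0$ and stays nonnegative,
$$\sqrt q\;\mathbb EN_k\le\frac{3TC_1}{\delta}+\frac{24\,q^{1/2-2/p}}{\delta^2}\sum_{t=1}^T\mathbb E\|\xi_t\|_p^2 .$$

Under (V′), take $p=4$ and use $\|\xi_t\|_4^2=\|\xi_t^2\|_2$. Under (V), take $p=2$ and use $q\ge n^a$ and $\mathbb E\|\xi_t\|_2^2\le\sqrt n\,C_2$. Substituting into (5) proves both claims. ∎

Condition (V) alone does not give the claimed bound, because it permits rare large jumps.

**Proposition 5.** *Fix $\varepsilon=1/20$ and $0<a<1/2$, and let $sb\le n^2$ and $T\ge n$. There is a random input satisfying (V), with $C_1=0$ and $C_2=n^{-1/2}$, on which the data structure of [SYYZ] has expected amortized update time $\Omega(n^{4-a})$. The bound claimed there is at most $n^{15/4-a/2+o(1)}$, which is polynomially smaller.*

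*Proof.* At each step, independently, add a fair random sign to one uniformly random coordinate of $x$. Each coordinate of the increment has mean $0$ and variance $1/n$. This gives the stated $C_1$ and $C_2$.

The Update procedure of [SYYZ] has two properties, both immediate from its pseudocode.

- After each call, fewer than $n^a$ stored log-eigenvalues differ from the input by more than $\varepsilon/2$.
- A call that changes the stored eigenvalues recomputes an $n^2\times n^2$ matrix, and so takes time $\Omega(n^4)$.

Consider a block of $\lceil2n^a\rceil$ consecutive steps. With probability $1-O(n^{2a-1})$, these steps hit distinct coordinates. The inputs before and after the block then differ by $1$ in at least $2n^a$ coordinates. No single stored vector satisfies the first property for both inputs, so the block costs $\Omega(n^4)$. This proves the lower bound.

For the claimed bound, $\omega\le9/4$ and $\theta=4$ give $F(a)\le17/4$. Its exponent is therefore at most
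$$-\tfrac12+\max\{4,\ \tfrac{17}4-\tfrac a2\}=\tfrac{15}4-\tfrac a2<4-a.\qquad∎$$

The step that fails in [SYYZ] is the bound on $\sum_t r_tg_{r_t}$, in their notation, which they state with a reference to [CLS]. It also fails for constant $C_2$. If signs are added to $\lceil\sqrt n\rceil$ distinct random coordinates per step, then $C_2\le2$, and for large $n$ every call recomputes the matrix. Their inequality would allow only $o(T)$ recomputations.

Our data structure shares the two properties used in Proposition 5, so it too must lose a polynomial factor under (V) alone when $a<1/2$. I do not know whether some different data structure attains the printed bound under (V).
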